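\documentclass[letterpaper,reqno,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb, enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm1}{Theorem~A}
\newtheorem*{mainthm2}{Theorem~B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\phi{\varphi}
\def\epsilon{\varepsilon}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathfrak{a}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\dd}{\mathrm{d}}
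\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}

\title{Gorenstein criteria and threshold gaps for $F$-pure\\ and log canonical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Singh, Takagi, and Varbaro conjectured that a normal $F$-pure local ring is quasi-Gorenstein exactly when the $F$-pure and $F$-injective thresholds of its maximal ideal agree. We prove the conjecture, with normality weakened to $(S_2)$ and $(G_1)$. For a strongly $F$-regular ring that is not Gorenstein, we show that the thresholds differ by at least the $F$-signature, and that this bound is sharp. In characteristic zero we prove the corresponding criterion for all log canonical singularities. For complex singularities that are log terminal, or standard graded and log canonical, we obtain a gap depending only on the dimension.
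\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m)$ be an $F$-finite $F$-pure local ring, and $\ba$ an $\m$-primary ideal. The $F$-pure threshold $\fpt(\ba)$ of Takagi and Watanabe \cite{TW} records which powers of $\ba$ contain an element along which Frobenius splits. The $F$-injective threshold $c(\ba)$ of \cite{ST,STV} is defined in a similar way from the Frobenius action on the top local cohomology module. One always has $\fpt(\ba)\le c(\ba)$, and the two agree if $R$ is quasi-Gorenstein.

For a Cohen-Macaulay $F$-pure standard graded ring, $c(\m)$ is the negative of the $a$-invariant. Hirose, Watanabe, and Yoshida \cite{HWY} conjectured that a strongly $F$-regular standard graded ring is Gorenstein precisely when $\fpt(\m)=-a(R)$, and De~Stefani and N\'u\~nez-Betancourt \cite{dSNB} proved that $\fpt(\m)\le -a(R)$. Singh, Takagi, and Varbaro then formulated a local statement that implies the graded one:

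\begin{conj}[{\cite[Conjecture~3.7]{STV}}]\label{conj:STV}
For an $F$-finite $F$-pure normal local ring $(R,\m)$, the equality $\fpt(\m)=c(\m)$ is equivalent to $R$ being quasi-Gorenstein.
\end{conj}

They proved both conjectures for rings whose anti-canonical cover is Noetherian. Pande \cite{Pa} later proved the graded conjecture unconditionally, for all normal $F$-pure section rings with a linear system of parameters. That proof uses intersection numbers on $\Proj R$, and the local conjecture is left open there. Our first theorem settles it and makes it quantitative. We write $s(R)$ for the $F$-signature, and $(G_1)$ for the condition of being Gorenstein at the primes of height at most one.

\begin{mainthm1}[Theorems~\ref{thm:criterion},~\ref{thm:signature}]
Let $(R,\m)$ be an $F$-finite $F$-pure local ring of positive dimension, and $\ba$ an $\m$-primary ideal.
\begin{enumerate}[\quad\rm(1)]
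\item $R$ is quasi-Gorenstein if and only if it satisfies $(S_2)$ and $(G_1)$, and $\fpt(\ba)=c(\ba)$.
\item If $R$ is strongly $F$-regular and not Gorenstein, then
\[
\fpt(\m)+s(R)\le c(\m).
\]
\end{enumerate}
\end{mainthm1}

Neither $(S_2)$ nor $(G_1)$ can be omitted from (1), and equality occurs in (2) in each dimension $d\ge2$; see Remark~\ref{rem:optimal} and Example~\ref{eg:sylvester}. For a standard graded ring, (2) reads $\fpt(\m)\le-a(R)-s(R)$, which sharpens the statement conjectured in \cite{HWY}.

Our starting point is an idea from \cite[Theorem~3.10]{STV}, which in turn builds on \cite[Theorem~2.7]{TW}: a Frobenius splitting, multiplied by powers of sections of a nonfree canonical module, lands in a power of $\m$. In \cite{STV}, finite generation is what makes this power grow linearly with $q=p^e$. We observe instead that the product lies in the $(q-1)$-th symbolic power of a height one prime, so that linear growth comes from the uniform Chevalley lemma of Huneke, Katz, and Validashti \cite{HKV}. When $R$ has several branches, this works only on some of them, and Lemma~\ref{lem:branches} disposes of the others. For (2), a determinant computation on $R^{1/q}$ shows that the rate of growth is at least $s(R)$.

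In characteristic zero we use log terminal and log canonical singularities in the sense of de~Fernex-Hacon \cite{dFH}, so $K_X$ need not be $\Q$-Cartier. The role of $c(\ba)$ is played by the threshold $\dd_x(\ba)$ of \cite{STV}. Here we remove the finite generation hypothesis from \cite[Theorem~B and Theorem~5.10]{STV}, and we bound the gap uniformly:

\begin{mainthm2}[Theorems~\ref{thm:lc},~\ref{thm:klt gap},~\ref{thm:graded gap}]\leavevmode
\begin{enumerate}[\quad\rm(1)]
\item A log canonical singularity $(X,x)$ over an algebraically closed field of characteristic zero is quasi-Gorenstein if and only if $\lct_x(\m_x)=\dd_x(\m_x)$.
\item For each $d\ge2$, there exists $\epsilon_d>0$ with the following properties.
\begin{enumerate}[\ \rm(a)]
\item If a $d$-dimensional complex log terminal singularity $(X,x)$ is not Gorenstein, then $\lct_x(\m_x)\le \dd_x(\m_x)-\epsilon_d$.
\item If a $d$-dimensional normal standard graded $\C$-algebra $R$ has log canonical singularities and is not quasi-Gorenstein, then $\lct(\m)\le-a(R)-\epsilon_d$.
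\end{enumerate}
\end{enumerate}
\end{mainthm2}

Part (2a) relies on the boundedness of complements, in the form given by Han, Liu, and Shokurov \cite{HLS} after Birkar \cite{Bi}. Part (2b) relies on the minimal model program \cite{BCHM} and the ascending chain condition for log canonical thresholds \cite{HMX}. The constant $\epsilon_d$ has to decay at least doubly exponentially with $d$, see Remark~\ref{rem:decay}. We do not obtain a bound depending only on $d$ in positive characteristic, or for arbitrary log canonical singularities.

\medskip

All rings below are commutative and Noetherian. A \textit{standard graded ring} is a finitely generated graded algebra over a field $R_0$ that is generated in degree one. Its homogeneous maximal ideal is denoted by $\m$, and its multiplicity by $\ee(R)$.

\section{Preliminaries on $F$-singularities and symbolic powers}

Let $(R,\m)$ be an $F$-finite $F$-pure local ring of characteristic $p>0$ and dimension $d\ge1$. Such a ring is reduced and excellent, and has a canonical module $\omega_R$. It is \textit{quasi-Gorenstein} if $\omega_R\cong R$, and in that case it satisfies $(S_2)$ and $(G_1)$. If $R$ satisfies $(S_2)$, then it is equidimensional, and $\omega_R$ is a faithful $(S_2)$-module whose localizations are canonical modules; see \cite{Ao}.

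We always write $q=p^e$. Duality for Frobenius provides the trace map $\Tr^e\colon F^e_*\omega_R\to\omega_R$, and an isomorphism
\begin{equation}\label{eq:duality}
F^e_*\omega_R\cong\Hom_R(F^e_*R,\omega_R),\qquad F^e_*u\longmapsto\big(F^e_*r\mapsto\Tr^e(F^e_*(ru))\big).
\end{equation}

\begin{defn}
Let $\ba$ be an $\m$-primary ideal.
\begin{enumerate}[\quad\rm(1)]
\item Let $I_e$ be the ideal of those $r\in R$ such that $\phi(F^e_*r)\in\m$ for all $\phi\in\Hom_R(F^e_*R,R)$. Set $\nu_e(\ba)=\max\{n\mid\ba^n\not\subseteq I_e\}$. Then $\fpt(\ba)=\lim_{e\to\infty}\nu_e(\ba)/q$.
\item The threshold $c(\ba)$ is the supremum of those $t\ge0$ for which the only $z\in H^d_\m(R)$ satisfying $\ba^{\lceil t(q-1)\rceil}F^e(z)=0$ for all $e\gg0$ is $z=0$.
\item Suppose that $R$ is a domain. Let $\rho_e$ be the rank of $F^e_*R$, and $a_e$ the largest rank of a free direct summand of $F^e_*R$. Then $s(R)=\lim_{e\to\infty}a_e/\rho_e$; see \cite{HL,Tu}.
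\end{enumerate}
\end{defn}

Both thresholds are unchanged by completion. For a standard graded ring, all these invariants are computed in $R_\m$. We use the following facts.

\begin{prop}[{\cite[Lemma~3.3, Propositions~3.5 and~3.6]{STV}}]\label{prop:known}
One has $\fpt(\ba)\le c(\ba)$, with equality if $R$ is quasi-Gorenstein. For an $F$-finite $F$-pure standard graded ring one has $c(\m)\le-a(R)$, with equality if the ring is Cohen-Macaulay.
\end{prop}

Lower bounds for $c(\ba)$ will come from the trace map, as in \cite[Remark~2.7]{STV}.

\begin{lem}\label{lem:trace}
Suppose that $\Tr^e(F^e_*(\ba^{n_e}\omega_R))=\omega_R$ for all $e\gg0$, where $n_e/q$ converges to $\tau$. Then $c(\ba)\ge\tau$.
\end{lem}

\begin{proof}
Let $r_1,\dots,r_k$ generate $\ba^{n_e}$. The map $(F^e_*\omega_R)^{\oplus k}\to\omega_R$ with components $\Tr^e(F^e_*(r_i\,\cdot))$ is surjective, so its Matlis dual $z\mapsto(r_iF^e(z))_i$ is injective on $H^d_\m(R)$. If $0\le t<\tau$, then $\lceil t(q-1)\rceil\le n_e$ for $e\gg0$. Hence $\ba^{\lceil t(q-1)\rceil}F^e(z)\ne0$ for all $z\ne0$ and $e\gg0$.
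\end{proof}

The next result, which is valid in every characteristic, rests on the Izumi-Rees theorem \cite{Re2}. As usual, $P^{(n)}$ is the contraction of $P^nA_P$ to $A$.

\begin{thm}[{Uniform Chevalley lemma, \cite[Section~2]{HKV}}]\label{thm:chevalley}
Let $(A,\n)$ be a complete local domain. There is an integer $h\ge1$ such that $P^{(hn)}\subseteq\n^n$ for all primes $P$ and all $n\ge1$.
\end{thm}

The same conclusion holds for an excellent normal local ring $A$. Indeed, $\widehat A$ is a domain, and $P^{(n)}\subseteq Q^{(n)}$ for any prime $Q$ of $\widehat A$ lying over $P$.

\section{Positive characteristic case I: the criterion}

In this section, $(R,\m)$ is an $F$-finite $F$-pure local ring of positive dimension. We first attach a ring element to a map $F^e_*R\to R$ and a section of $\omega_R$.

\begin{lem}\label{lem:g}
Suppose that $R$ satisfies $(S_2)$ and $(G_1)$. Given $\phi\in\Hom_R(F^e_*R,R)$ and $w\in\omega_R$, there exists $g\in R$ such that:
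\begin{enumerate}[\quad\rm(1)]
\item $\phi(F^e_*r)\,w=\Tr^e(F^e_*(grw))$ for all $r\in R$;
\item $g\in P^{(q-1)}$ for each height one prime $P$ at which $w$ does not generate $\omega_R$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U\subseteq\Spec R$ be the open set where $\omega_R$ is invertible. It contains all primes of height at most one. Consider an affine open subset of $U$ on which $\omega_R$ has a generator $\theta$. By the localization of \eqref{eq:duality}, there is a unique regular function $s_\theta$ on this subset such that
\[
\phi(F^e_*r)\,\theta=\Tr^e(F^e_*(s_\theta r\theta))\quad\text{for all } r.
\]
Write $w=y\theta$, and set $g_\theta=y^{q-1}s_\theta$. Multiplying the display by $y$ gives
\[
\phi(F^e_*r)\,w=\Tr^e(F^e_*(y^qs_\theta r\theta))=\Tr^e(F^e_*(g_\theta rw)).
\]
For a unit $u$, the same computation and the uniqueness of $s_{u\theta}$ show that $s_{u\theta}=u^{q-1}s_\theta$, so $g_{u\theta}=g_\theta$. Thus the $g_\theta$ glue to a function on $U$, which extends to an element $g\in R$ by $(S_2)$. The identity in (1) holds on $U$, and hence in the torsion-free module $\omega_R$. For $P$ as in (2), we have $y\in PR_P$, so $g\in P^{q-1}R_P$.
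\end{proof}

For $w\in\omega_R$, let $\Sigma(w)$ be the set of height one primes at which $w$ does not generate $\omega_R$. Let $\Lambda(w)$ be the set of minimal primes of $R$ that are contained in some member of $\Sigma(w)$, and set $\bb(w)=\bigcap_{\p\in\Lambda(w)}\p$. Lemma~\ref{lem:g}~(2) says nothing about $g$ on the components outside $\Lambda(w)$. The next lemma shows that they can be ignored.

\begin{lem}\label{lem:branches}
Suppose that $R$ satisfies $(S_2)$ and $(G_1)$, and is not quasi-Gorenstein. Then, for each $w\in\omega_R$, the set $\Lambda(w)$ is nonempty, and
\[
\Tr^e\big(F^e_*(\bb(w)\,\omega_R)\big)\subseteq\m w\quad\text{for all } e\ge1.
\]
\end{lem}

\begin{proof}
Since $R$ is equidimensional and catenary, each minimal prime lies in a height one prime. If $\Sigma(w)$ were empty, the map $R\to\omega_R$ with $1\mapsto w$ would be an isomorphism in codimension one between $(S_2)$-modules, hence an isomorphism. So $\Sigma(w)$ and $\Lambda(w)$ are nonempty. Note also that $w$ generates $\omega_R$ at each minimal prime outside $\Lambda(w)$.

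Let $u\in\Tr^e(F^e_*(\bb(w)\omega_R))$. For $\p\in\Lambda(w)$ we have $\bb(w)R_\p=0$, so $u$ vanishes at $\p$. Define an element $\rho=(\rho_\p)$ of the total quotient ring $\prod_\p R_\p$ by
\[
\rho_\p=0\ \text{ if }\p\in\Lambda(w),\qquad \rho_\p=u/w\ \text{ if }\p\notin\Lambda(w).
\]
Then $u=\rho w$. We check that $\rho$ is regular at each height one prime $P$. If $P\in\Sigma(w)$, then all minimal primes contained in $P$ belong to $\Lambda(w)$, so $\rho$ localizes to zero at $P$. If $P\notin\Sigma(w)$, then $w$ is a free generator of $(\omega_R)_P$, and $u=\rho w$ forces $\rho$ to localize to an element of $R_P$. By $(S_2)$, it follows that $\rho\in R$. Finally, $\rho\in\bb(w)\subseteq\m$.
\end{proof}

The following number measures how fast symbolic powers of height one primes move into powers of $\m$.

\begin{defn}
Set
\[
\eta(R)=\inf_{\p\subset P}\ \liminf_{e\to\infty}\ \frac1q\max\{n\mid P^{(q-1)}\subseteq\m^n+\p\},
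\]
where $\p$ runs over the minimal primes of $R$, and $P$ over the height one primes containing $\p$.
\end{defn}

\begin{prop}\label{prop:gap}
Suppose that $R$ satisfies $(S_2)$ and $(G_1)$, and is not quasi-Gorenstein. If $\m^l\subseteq\ba\subseteq\m$, then
\[
\fpt(\ba)+\frac{\eta(R)}{l}\le c(\ba).
\]
\end{prop}

\begin{proof}
By Proposition~\ref{prop:known}, we may assume that $\eta(R)>0$. Fix $0<\eta<\eta(R)$ and generators $w_1,\dots,w_r$ of $\omega_R$. For each $e$, choose $f\in\ba^{\nu_e(\ba)}$ and $\phi\colon F^e_*R\to R$ with $\phi(F^e_*f)=1$. Applying Lemma~\ref{lem:g} to $\phi$ and $w_i$, we get $g_i\in R$ with
\begin{equation}\label{eq:w}
w_i=\Tr^e(F^e_*(g_ifw_i)).
\end{equation}

For each $i$ and each $\p\in\Lambda(w_i)$, fix a prime $P\in\Sigma(w_i)$ containing $\p$. These finitely many choices do not depend on $e$. Thus, for $e\gg0$,
\[
g_i\in P^{(q-1)}\subseteq\m^{\lfloor\eta q\rfloor}+\p\qquad\text{for all $i$ and all }\p\in\Lambda(w_i).
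\]
The Artin-Rees lemma for the inclusions $R/\bb(w_i)\subseteq\bigoplus_{\p\in\Lambda(w_i)}R/\p$ yields an integer $k$, independent of $e$, such that
\[
g_i\in\m^{\lfloor\eta q\rfloor-k}+\bb(w_i)\qquad\text{for all $i$ and all } e\gg0.
\]
Set $n_e=\nu_e(\ba)+\lfloor(\lfloor\eta q\rfloor-k)/l\rfloor$. By \eqref{eq:w} and Lemma~\ref{lem:branches}, each $w_i$ lies in $\Tr^e(F^e_*(\ba^{n_e}\omega_R))+\m\omega_R$. Nakayama's lemma gives $\Tr^e(F^e_*(\ba^{n_e}\omega_R))=\omega_R$, and Lemma~\ref{lem:trace} gives $c(\ba)\ge\fpt(\ba)+\eta/l$. Now let $\eta$ tend to $\eta(R)$.
\end{proof}

A normal ring satisfies $(S_2)$ and $(G_1)$, so the main result of this section includes Conjecture~\ref{conj:STV}.

\begin{thm}\label{thm:criterion}
Let $\ba$ be an $\m$-primary ideal. Then $R$ is quasi-Gorenstein if and only if it satisfies $(S_2)$ and $(G_1)$, and $\fpt(\ba)=c(\ba)$.
\end{thm}

\begin{proof}
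The conditions are necessary by Proposition~\ref{prop:known}. Conversely, suppose that $R$ satisfies $(S_2)$ and $(G_1)$, and is not quasi-Gorenstein. Since $R$ is excellent, these properties pass to $\widehat R$, so we may assume that $R$ is complete. Choose $h$ for which Theorem~\ref{thm:chevalley} holds in $R/\p$ for every minimal prime $\p$. For $\p\subset P$, the image of $P^{(q-1)}$ in $R/\p$ lies in $(P/\p)^{(q-1)}$, so $\eta(R)\ge1/h$. Hence $\fpt(\ba)<c(\ba)$ by Proposition~\ref{prop:gap}.
\end{proof}

\begin{rem}\label{rem:optimal}
The Stanley-Reisner ring of three isolated points satisfies $(S_2)$ but not $(G_1)$; compare \cite[Example~5.3]{dSNB}. The Stanley-Reisner ring of two disjoint $3$-cycles satisfies $(G_1)$ but not $(S_2)$. Both rings are $F$-pure, and both have $a$-invariant $0$ by Hochster's formula. By Proposition~\ref{prop:known}, both have $\fpt(\m)=c(\m)=0$.
\end{rem}

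\section{Positive characteristic case II: explicit gaps}

We now bound $\eta(R)$ from below by familiar invariants. The $\m$-adic order of $I_e$ has been related to the $F$-signature and to the Izumi-Rees theorem by Takagi-Yamaguchi \cite{TY} and Luo-Polstra \cite{LP}, in their work on lower bounds for the $F$-signature. For a sharp result we need an inequality with no auxiliary constant, and we prove it directly.

\begin{prop}\label{prop:det}
Let $(R,\m)$ be an $F$-finite $F$-pure local domain with fraction field $K$. Let $v$ be a discrete valuation of $K$ that is nonnegative on $R$. Then
\[
v(g)\ge q\,\frac{a_e}{\rho_e}\,v(\m)\qquad\text{for all } g\in I_e.
\]
In particular, $I_e$ lies in the integral closure of $\m^{\lfloor qa_e/\rho_e\rfloor}$.
\end{prop}

\begin{proof}
We may assume that $g\ne0$ and that $v$ has value group $\Z$. Let $V$ be the valuation ring. Identify $F^e_*R$ with $R^{1/q}$, and let $M$ be the $V$-submodule of $K^{1/q}$ spanned by $R^{1/q}$. It is finitely generated and torsion-free, hence free of rank $\rho_e$. Multiplication by $g^{1/q}$ is an endomorphism of $M$ whose $q$-th power has determinant $g^{\rho_e}$. Therefore
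\[
\ell_V(M/g^{1/q}M)=\rho_e\,v(g)/q.
\]

Choose a surjection $\pi\colon R^{1/q}\to R^{\oplus a_e}$, and extend it $K$-linearly to $K^{1/q}$. Then $\pi(M)=V^{\oplus a_e}$. Since $gR\subseteq I_e$, we have $\pi(g^{1/q}R^{1/q})\subseteq\m R^{\oplus a_e}$, and so $\pi(g^{1/q}M)\subseteq\m V^{\oplus a_e}$. Thus $M/g^{1/q}M$ surjects onto $(V/\m V)^{\oplus a_e}$, which has length $a_ev(\m)$. This proves the inequality. The last assertion follows from the valuative criterion for integral closure.
\end{proof}

\begin{thm}\label{thm:signature}
Let $(R,\m)$ be an $F$-finite strongly $F$-regular local ring that is not Gorenstein. Then $\fpt(\m)+s(R)\le c(\m)$.
\end{thm}

\begin{proof}
The ring $R$ is normal and Cohen-Macaulay, so it is not quasi-Gorenstein. By Proposition~\ref{prop:gap}, it suffices to show that $\eta(R)\ge s(R)$.

Let $P$ be a height one prime. Since $R_P$ is a discrete valuation ring, $P^qR_P=(PR_P)^{[q]}$. Hence each $\phi\in\Hom_R(F^e_*R,R)$ maps $F^e_*P^{(q)}$ into $PR_P\cap R\subseteq\m$; that is, $P^{(q)}\subseteq I_e$. As $R$ is analytically unramified, there is an integer $k$ such that the integral closure of $\m^n$ lies in $\m^{n-k}$ for all $n\ge k$, by \cite{Re1}. Fix $0\ne y\in P$. Proposition~\ref{prop:det} gives
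\[
yP^{(q-1)}\subseteq I_e\subseteq\m^{\lfloor qa_e/\rho_e\rfloor-k},
\]
where nonpositive powers of $\m$ are read as $R$. By the Artin-Rees lemma, there is an integer $k'$ with $(\m^n:y)\subseteq\m^{n-k'}$ for all $n$. Thus $P^{(q-1)}\subseteq\m^{\lfloor qa_e/\rho_e\rfloor-k-k'}$, and the claim follows on letting $e\to\infty$.
\end{proof}

We record the consequences for graded rings. For normal $R$, the equivalence below is due to Pande \cite{Pa}, and the bound involving $\ee(R)$ can also be read off from the intersection numbers in that proof.

\begin{cor}\label{cor:graded}
Let $R$ be an $F$-finite $F$-pure standard graded ring of positive dimension that satisfies $(S_2)$ and $(G_1)$. Then $R$ is quasi-Gorenstein if and only if $\fpt(\m)=-a(R)$. If $R$ is not quasi-Gorenstein, then
\[
\fpt(\m)\le-a(R)-1/\ee(R),
\]
and if it is moreover strongly $F$-regular, then $\fpt(\m)\le-a(R)-s(R)$.
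\end{cor}

\begin{proof}
Suppose that $\omega_R$ is free on a homogeneous element $\theta$, necessarily of degree $-a(R)$. The graded trace map is surjective, so $\theta=\Tr^e(F^e_*(f\theta))$ for some form $f$ of degree $-(q-1)a(R)$. The map $F^e_*r\mapsto\Tr^e(F^e_*(r\theta))/\theta$ shows that $f\notin I_e$. Hence $\fpt(\m)\ge-a(R)$, and equality holds by Proposition~\ref{prop:known}.

In view of Propositions~\ref{prop:known} and~\ref{prop:gap} and Theorem~\ref{thm:signature}, it remains to show that $\eta(R_\m)\ge1/\ee(R)$. Let $\p$ be a minimal prime of $R$, set $A=(R/\p)_\m$, and let $Q$ be a height one prime of $A$. Suppose that $0\ne g\in Q^{(q-1)}$ has $\m$-adic order $n$. The associated graded ring of $A$ is the domain $R/\p$, so $\ee(A/gA)=n\,\ee(A)$. The associativity formula for multiplicities gives
\[
n\,\ee(R)\ge n\,\ee(A)=\ee(A/gA)\ge\ell(A_Q/gA_Q)\ge q-1.\qedhere
\]
\end{proof}

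The following rings attain the bound of Theorem~\ref{thm:signature}, and they do so with a very small gap.

\begin{eg}\label{eg:sylvester}
Define the Sylvester numbers $s_i$ by $M_0=1$, $s_i=M_{i-1}+1$, and $M_i=M_{i-1}s_i$. Then $\sum_{i=1}^n1/s_i=1-1/M_n$. Fix $n\ge0$, set $N=3M_n$, and let $k$ be an algebraically closed field in which $N\ne0$. Consider
\[
S=k[x_1,\dots,x_n,y,z],\qquad\deg x_i=N/s_i,\quad\deg y=\deg z=1,
\]
and let $R$ be its Veronese subring with $R_j=S_{jN}$. It has dimension $n+2$.

We first check that $R$ is standard graded. A monomial $x^uy^\alpha z^\beta$ lies in $R_j$ exactly when $\alpha+\beta=3m$ for an integer $m$ with
\[
\sum_{i=1}^n\frac{u_i}{s_i}+\frac{m}{M_n}=j.
\]
Call $j$ the weight of $(u,m)\in\Z_{\ge0}^{n+1}$. It suffices to write $(u,m)$ as a sum of $j$ such vectors of weight one. We use induction on $n$, the case $n=0$ being clear. After splitting off powers of $x_n^{s_n}$, we may assume that $u_n<s_n$. The number
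\[
m'=\frac{u_nM_{n-1}+m}{s_n}=M_{n-1}\Big(j-\sum_{i<n}\frac{u_i}{s_i}\Big)
\]
is an integer, and $m'\ge u_n-u_n/s_n>u_n-1$, so $m'\ge u_n$. By induction, $(u_1,\dots,u_{n-1},m')$ is a sum of $j$ vectors of weight one, with last entries $m'_1,\dots,m'_j$, say. Choose integers $0\le v_l\le m'_l$ with sum $u_n$. Replacing each entry $m'_l$ by the pair $(v_l,\ s_nm'_l-M_{n-1}v_l)$ gives the required decomposition.

The ring $R$ is the invariant ring of a cyclic group of order $N$ acting on $S$ without pseudo-reflections. The degrees of the variables add up to $N-1$, so $[\omega_R^{(i)}]_j=S_{jN-i(N-1)}$. The lowest component of $\omega_R$ is $[\omega_R]_1=ky+kz$. Hence $a(R)=-1$, and $R$ is not Gorenstein. Moreover, $\omega_R$ has order $N$ in the class group, and $\omega_R^{(N)}$ is generated in degree $N-1$.

Suppose now that $k$ has positive characteristic, so that $R$ is strongly $F$-regular. By \cite[Proposition~4.5]{STV}, $\fpt(\m)$ is the degree of the generator of $\omega_R^{(N)}$ divided by $N$. By \cite{WY}, $s(R)$ is the reciprocal of the order of the group. Together with Proposition~\ref{prop:known}, this gives
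\[
\fpt(\m)=1-\frac1N,\qquad s(R)=\frac1N,\qquad c(\m)=1.
\]
In dimensions $2,3,4,5$ the gap is $1/3$, $1/6$, $1/18$, $1/126$, respectively.
\end{eg}

\section{Characteristic zero case}

Let $x$ be a closed point of a normal variety $X$ over an algebraically closed field of characteristic zero, and let $\ba$ be an $\m_x$-primary ideal. Normal curves being smooth, we assume that $d=\dim X\ge2$. Our terminology for pairs follows \cite{KM}.

Following \cite{dFH}, we call $(X,x)$ \textit{log canonical} (resp.~\textit{log terminal}) if there is an effective $\Q$-divisor $\Delta$ such that, near $x$, the divisor $K_X+\Delta$ is $\Q$-Cartier and $(X,\Delta)$ is log canonical (resp.~klt). The threshold $\lct_x(\ba)$ is the supremum of those $t\ge0$ for which $((X,\Delta);\ba^t)$ is log canonical near $x$ for some such $\Delta$. Requiring this on all of $X$ defines $\lct(\ba)$.

View the elements of $\omega_{X,x}$ as rational $d$-forms. For $w\ne0$ and a prime divisor $E$ over $X$, set $A_E(w)=1+\ord_E(w)$. The following is the counterpart of Lemma~\ref{lem:g}; compare the proof of \cite[Proposition~5.9]{STV}.

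\begin{lem}\label{lem:g0}
Suppose that, near $x$, the divisor $r(K_X+\Delta)$ is Cartier and $((X,\Delta);\ba^t)$ is log canonical. Given $0\ne w\in\omega_{X,x}$, there exists a nonzero $g\in\sO_{X,x}$ such that
\[
A_E(w)\ge t\ord_E(\ba)+\frac1r\ord_E(g)
\]
for each $E$ whose center contains $x$. If $(X,x)$ is not quasi-Gorenstein, then $g\in P^{(r)}$ for some height one prime $P$ of $\sO_{X,x}$.
\end{lem}

\begin{proof}
Let $g$ be a local equation at $x$ of the effective Cartier divisor $r(\Div_X(w)+\Delta)$. If $w$ is used to define the canonical divisor on every model, then the log discrepancy of $E$ with respect to $(X,\Delta)$ is seen to be $A_E(w)-\ord_E(g)/r$. By hypothesis, this is at least $t\ord_E(\ba)$. If $\omega_{X,x}$ is not free, then $\Div_X(w)$ has a component through $x$, and we let $P$ be its ideal.
\end{proof}

Suppose that $(X,x)$ is log canonical. Let $\pi\colon Y\to X$ be a log resolution with $\ba\sO_Y=\sO_Y(-F)$ and reduced exceptional divisor $G$. In \cite[Definition~5.4]{STV}, $\dd_x(\ba)$ is defined as the supremum of $0$ and those $t>0$ such that
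\[
\pi_*\omega_Y(\lceil\epsilon G-(t-\epsilon)F\rceil)_x=\omega_{X,x}\qquad\text{for } 0<\epsilon\ll1.
\]
This condition says that $A_E(w)\ge t\ord_E(\ba)$ for all $0\ne w\in\omega_{X,x}$ and all components $E$ of $G$ whose center contains $x$. By Lemma~\ref{lem:g0}, the inequality is automatic unless the center is $x$. The condition does not depend on $\pi$ by \cite[Lemma~5.2]{STV}, so
\begin{equation}\label{eq:d}
\dd_x(\ba)=\inf\left\{\frac{A_E(w)}{\ord_E(\ba)}\ \Big|\ E\text{ has center } x,\ \ 0\ne w\in\omega_{X,x}\right\}.
\end{equation}

\begin{thm}\label{thm:lc}
A log canonical singularity $(X,x)$ is quasi-Gorenstein if and only if $\lct_x(\ba)=\dd_x(\ba)$.
\end{thm}

\begin{proof}
The equality in the quasi-Gorenstein case is \cite[Lemma~5.7~(2)]{STV}. Suppose that $(X,x)$ is not quasi-Gorenstein. Choose $h$ as in Theorem~\ref{thm:chevalley} for $\sO_{X,x}$, and $l$ with $\m_x^l\subseteq\ba$. Given $\Delta$ and $t$ with $((X,\Delta);\ba^t)$ log canonical near $x$, apply Lemma~\ref{lem:g0} with $r$ divisible by $hl$. Then $g\in P^{(r)}\subseteq\ba^{r/(hl)}$, so \eqref{eq:d} gives $\dd_x(\ba)\ge t+1/(hl)$. As $h$ and $l$ do not depend on $\Delta$ or $t$, we conclude that $\dd_x(\ba)\ge\lct_x(\ba)+1/(hl)$.
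\end{proof}

\begin{cor}
Let $R$ be a normal standard graded ring over an algebraically closed field of characteristic zero, with log canonical singularities. Then $R$ is quasi-Gorenstein if and only if $\lct(\m)=-a(R)$.
\end{cor}

\begin{proof}
At the vertex $x$, one has $\lct(\m)\le\lct_x(\m)\le\dd_x(\m)\le-a(R)$, with equalities when $R$ is quasi-Gorenstein, by \cite[Proposition~5.12 and Corollary~5.13]{STV}. Now apply Theorem~\ref{thm:lc}.
\end{proof}

From here on, the ground field is $\C$. The constant $h$ used above is unbounded already among the surface singularities $xy=z^n$, so a uniform gap requires other tools. The first is the boundedness of complements, in the following special case.

\begin{thm}[{\cite[Theorem~1.8]{HLS}}]\label{thm:complements}
Let $\Gamma\subset[0,1]$ be a set satisfying the descending chain condition, whose closure contains at most one irrational number. There is an integer $n=n(d,\Gamma)\ge1$ with the following property. Let $(X,x)$ be a $d$-dimensional log terminal singularity, and $B$ a divisor with coefficients in $\Gamma$ such that $(X,B+\Delta)$ is log canonical near $x$ for some $\Delta\ge0$. Then there exists $B^+\ge B$ such that, near $x$, the divisor $n(K_X+B^+)$ is Cartier and $(X,B^+)$ is log canonical.
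\end{thm}

To obtain this form of the statement, shrink $X$ and take a small $\Q$-factorialization $X'\to X$. Then $X'$ is of Fano type over $X$. Apply the cited theorem to the strict transform of $B$, and push the resulting monotonic $n$-complement forward to $X$.

We also use a standard consequence of Bertini's theorem on a log resolution. Suppose that $X$ is affine, that $0\le b\le1$, and that $((X,\Delta);\m_x^{kb})$ is log canonical. Let $H$ be the sum of the divisors of $k$ general linear combinations of a set of generators of $\m_x$. Then $H$ is reduced, it has no component in common with $\Delta$, and $(X,\Delta+bH)$ is log canonical.

\begin{thm}\label{thm:klt gap}
For each $d\ge2$, there exists $\epsilon>0$ such that $\lct_x(\m_x)+\epsilon\le\dd_x(\m_x)$ for every $d$-dimensional log terminal singularity $(X,x)$ that is not Gorenstein.
\end{thm}

\begin{proof}
Suppose not. Then there is a sequence of such singularities $(X_i,x_i)$, with maximal ideals $\m_i$, for which the difference between $t_i=\lct_{x_i}(\m_i)$ and $\dd_{x_i}(\m_i)$ tends to zero. These singularities are Cohen-Macaulay, so none of them is quasi-Gorenstein. We have $0<t_i\le d$, the upper bound being contained in \cite[Lemma~5.7]{STV}. After passing to a subsequence, both $t_i$ and $\dd_{x_i}(\m_i)$ converge to some $t\in[0,d]$.

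If $t=0$, set $b_i=0$. Otherwise, choose rational numbers $0<b_i<\min\{t_i,t\}/d$ converging to $t/d$, and pass to a subsequence along which they increase. The set $\Gamma=\{0,b_1,b_2,\dots\}$ satisfies the hypotheses of Theorem~\ref{thm:complements}. Let $n=n(d,\Gamma)$, and set $b=\lceil nt/d\rceil/n$. Then $\lceil nb_i\rceil=nb$ for $i\gg0$.

Since $db_i<t_i$, we may shrink $X_i$ to an affine neighborhood of $x_i$ and choose $\Delta_i$ such that $((X_i,\Delta_i);\m_i^{db_i})$ is log canonical. Let $H_i$ be the sum of the divisors of $d$ general elements of $\m_i$. Then $(X_i,\Delta_i+b_iH_i)$ is log canonical, so Theorem~\ref{thm:complements} provides $B_i^+\ge b_iH_i$. From now on we work near $x_i$, with $i\gg0$. As $nB_i^+$ is integral and $H_i$ is reduced, we have $B_i^+\ge bH_i$.

Set $\Delta_i'=B_i^+-bH_i\ge0$. Then $n(K_{X_i}+\Delta_i')$ is Cartier. Moreover, $((X_i,\Delta_i');\m_i^{db})$ is log canonical, because $\ord_E(H_i)\ge d\ord_E(\m_i)$ for every $E$. Apply Lemma~\ref{lem:g0} with $r=n$. The element $g$ lies in $\m_i$, so \eqref{eq:d} gives
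\[
\dd_{x_i}(\m_i)\ge db+\frac1n\ge t+\frac1n\qquad\text{for all } i\gg0.
\]
This contradicts $\dd_{x_i}(\m_i)\to t$.
\end{proof}

Theorem~\ref{thm:complements} does not apply to log canonical singularities that are not log terminal. In the graded case we use instead the ascending chain condition for log canonical thresholds, through its consequence that these thresholds do not accumulate to $1$ from below:

\begin{thm}[{\cite[Theorem~1.1]{HMX}}]\label{thm:acc}
For each $d$, there exists $0<\gamma_d<1$ with the following property. Let $S$ and $H$ be reduced divisors with no common component on a $d$-dimensional $\Q$-factorial normal variety $W$. If $(W,S+bH)$ is log canonical for some $b>1-\gamma_d$, then so is $(W,S+H)$.
\end{thm}

\begin{thm}\label{thm:graded gap}
Let $R$ be a $d$-dimensional normal standard graded $\C$-algebra with log canonical singularities. If $R$ is not quasi-Gorenstein, then $\lct(\m)\le-a(R)-\gamma_d$.
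\end{thm}

\begin{proof}
Set $a=-a(R)$, $X=\Spec R$, and $Y=\Proj R$, and let $L$ be the hyperplane class of $Y$. Let $\pi\colon\widetilde X\to X$ be the blow-up of $\m$. Then $\widetilde X$ is the total space of $\sO_Y(-1)$, and the exceptional divisor $E\cong Y$ is its zero section. We keep the letter $E$ for its strict transforms.

\smallskip
\textit{Step 1: a degree function.}
Restriction to $E$ identifies the class groups of $\widetilde X$ and $Y$. For a Weil $\Q$-divisor $G$ on $\widetilde X$, set $\delta(G)=G|_E\cdot L^{d-2}$. This is the degree of $G$ on a general complete intersection curve in $E$, along which $\widetilde X$ is smooth. Thus $\delta(G)\ge0$ if $G$ is effective and does not contain $E$. Also, $\delta(E)=-\ee(R)$, and $\delta$ vanishes on pullbacks of $\Q$-Cartier divisors from $X$.

Since $\omega_R=\bigoplus_jH^0(Y,K_Y+jL)$, the divisor $K_Y+aL$ is linearly equivalent to an effective divisor. The latter is nonzero, as $\omega_R$ is not free. By adjunction,
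\begin{equation}\label{eq:kappa}
\kappa:=\delta(K_{\widetilde X}+E)+a\,\ee(R)>0.
\end{equation}

Suppose, for a contradiction, that $((X,\Delta);\m^t)$ is log canonical for some $\Delta$ and some rational $t\ge0$ with $t>a-\gamma_d$. Let $A\ge t$ be the log discrepancy of $E$ with respect to $(X,\Delta)$. Applying $\delta$ to
\[
K_{\widetilde X}+\pi^{-1}_*\Delta+(1-A)E=\pi^*(K_X+\Delta)
\]
gives $(a-A)\,\ee(R)=\kappa+\delta(\pi^{-1}_*\Delta)>0$. Hence $0\le t\le A<a$, and in particular $a\ge1$. Setting $b=t/a$ and $\alpha=A-t$, we have
\[
1-\gamma_d<b<1\qquad\text{and}\qquad0\le\alpha<1.
\]

\smallskip
\textit{Step 2: a dlt model.}
Let $H$ be the sum of the divisors of $a$ general linear forms. The pair $(X,\Delta+bH)$ is log canonical. Its crepant pullback to $\widetilde X$ has an effective boundary, in which $E$ has coefficient $1-\alpha$. Take a $\Q$-factorial dlt modification $\mu\colon W\to\widetilde X$ of this pullback, see \cite[Theorem~3.1]{KK}, and write
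\[
K_W+B=(\pi\mu)^*(K_X+\Delta+bH),\qquad B=S+(1-\alpha)E+bH_W+\Theta.
\]
Here $S$ is the sum of the components of coefficient one other than $E$, while $H_W$ and $\Theta$ are the strict transforms of $H$ and of the fractional part of $\Delta$. Set
\[
D=K_W+S+E+H_W.
\]
Since $\mu_*H_W\sim-aE$, we get $\delta(\mu_*D)\ge\kappa>0$ from \eqref{eq:kappa}. We may therefore fix a small ample $\Q$-divisor $M$ on $W$ such that
\begin{equation}\label{eq:negative}
\delta(\mu_*(M-D))<0.
\end{equation}

\smallskip
\textit{Step 3: a minimal model for $M-D$.}
For a small rational number $\sigma>0$, set
\[
B_\sigma=B+\sigma\big(\Theta-\alpha E-(1-b)H_W\big).
\]
This divisor is effective, since $\alpha<1$ and $b>0$. The pair $(W,B_\sigma)$ is dlt, since $W$ is $\Q$-factorial and the support of $\Theta$ contains no log canonical center of the dlt pair $(W,B)$. The divisor in parentheses equals $K_W+B-D$, so
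\[
K_W+B_\sigma+\sigma M\sim_{\Q,X}\sigma(M-D).
\]
As $M$ is ample, $B_\sigma+\sigma M$ is $\Q$-linearly equivalent to a klt boundary. The morphism $W\to X$ is projective and birational, so this klt pair has a $\Q$-factorial minimal model $W\dashrightarrow W'$ over $X$ by \cite{BCHM}. Use primes to denote pushforwards to $W'$. By the base point free theorem, $M'-D'$ is semiample over $X$, and hence semiample because $X$ is affine. On a common resolution $\psi\colon Z\to W$, $\psi'\colon Z\to W'$, we have
\begin{equation}\label{eq:G}
\psi^*(M-D)={\psi'}^*(M'-D')+G,
\end{equation}
where $G$ is effective and $\psi'$-exceptional.

We claim that $E$ is a component of $G$. Choose an effective $T\sim_\Q{\psi'}^*(M'-D')$ that does not contain $E$. If the claim failed, then $\mu_*\psi_*(T+G)$ would be an effective divisor, not containing $E$, that is $\Q$-linearly equivalent to $\mu_*(M-D)$. This is impossible by \eqref{eq:negative}. In particular, $E$ is contracted on $W'$, and $D'=K_{W'}+S'+H_W'$.

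\smallskip
\textit{Step 4: the contradiction.}
The negativity lemma gives ${\psi'}^*M'\ge\psi^*M$. Hence, by \eqref{eq:G},
\[
{\psi'}^*D'-\psi^*D=G+({\psi'}^*M'-\psi^*M)
\]
has positive coefficient along $E$. The log discrepancy of $E$ with respect to $(W,S+E+H_W)$ is zero, so its log discrepancy with respect to $(W',S'+H_W')$ is negative.

On the other hand, $(W',B')$ is crepant over $(X,\Delta+bH)$, and so is log canonical. Since $W'$ is $\Q$-factorial and $B'\ge S'+bH_W'$, the pair $(W',S'+bH_W')$ is log canonical as well. As $b>1-\gamma_d$, this contradicts Theorem~\ref{thm:acc}.
\end{proof}

Theorem~B~(2) follows, with $\epsilon_d$ the smaller of the constants in Theorems~\ref{thm:klt gap} and~\ref{thm:graded gap}.

\begin{rem}\label{rem:decay}
Take $k=\C$ and $n=d-2$ in Example~\ref{eg:sylvester}. Then $R$ is standard graded, log terminal, and $\Q$-Gorenstein, but not Gorenstein. The extension $R\subset S$ is \'etale in codimension one, so $\lct(\m)=\lct(\m S)$. The ideal $\m S$ is generated by the monomials of degree $N$, and these include a pure power of each variable. Howald's formula \cite{Ho} therefore gives $\lct(\m)=1-1/N$, whereas $\dd_x(\m)\le-a(R)=1$ at the vertex $x$. Since $M_n\ge M_{n-1}^2$ and $M_1=2$, any constant that works in either (2a) or (2b) of Theorem~B satisfies
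\[
\epsilon_d\le\frac1{3M_{d-2}}\le\frac13\cdot2^{-2^{d-3}}\qquad\text{for } d\ge3.
\]
\end{rem}

\end{document}
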